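\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\lev}{\operatorname{lev}}

\title[Approximation Schemes for Balanced Minimum Evolution]{Approximation Schemes for Balanced Minimum Evolution Trees and Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

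\begin{document}

\begin{abstract}
Balanced minimum evolution selects the phylogenetic tree, or level-1 network, of least length for given distances. The problem is NP-hard, and the best published guarantee for general metrics is a factor of 2. We give a polynomial-time approximation scheme for three classes of data: doubling metrics, metrics within a constant factor of the edge-counting metric of a binary tree or level-1 network, and path metrics of weighted graphs that exclude a minor. The last class contains all circular split metrics. The scheme reads only the distance matrix, and it applies to trees and to level-1 networks with cycles of bounded length. For the first two classes we also show that a tree which cannot be shortened by a constant number of subtree prune and regraft moves is within a factor $1+\varepsilon$ of optimal.
\end{abstract}
\maketitle

\section{Introduction}
The balanced minimum evolution (BME) criterion uses the distances between $n$ taxa to give each phylogenetic tree a length, and selects a shortest tree. Durell and Forcey \cite{DF} studied this length for binary level-1 networks with $k$ nontrivial bridges, and showed that these networks are the vertices of a polytope BME($n,k$). The reason to study these polytopes is to optimize over them. Exact optimization is NP-hard already for trees \cite{FJ}, and in practice a tree is rearranged until no rearrangement shortens it. In this paper we prove that local search comes arbitrarily close to the optimum, in polynomial time, for three broad classes of distances.

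There are two main results. Theorem~\ref{t:ptas} gives, for every $\varepsilon>0$, a deterministic polynomial-time algorithm whose output $N$ has length
$$\ell(N)\le(1+\varepsilon)\,\OPT .$$
It holds for doubling metrics, for noisy level-1 metrics with any fixed amount of multiplicative noise, and for minor-free metrics. The minimum may be taken over trees, or over level-1 networks with at least $k$ nontrivial bridges and cycles of bounded length. Theorem~\ref{t:local} shows, for the first two classes, that \emph{every} local minimum under rearrangements of a certain constant size obeys the same bound.

Section~\ref{s:basics} has the definitions and reviews earlier work. In Section~\ref{s:blocks} we cut a network into blocks of bounded size with little change in length. In Section~\ref{s:metrics} we describe the three classes one scale at a time, starting from Theorem~\ref{t:long}, which holds for all metrics. Section~\ref{s:exchange} contains the central argument, Theorem~\ref{t:exchange}, which breaks the difference between two solutions into small exchanges. The main results follow in Section~\ref{s:search}. Section~\ref{s:trees} treats the special case of trees. There Corollary~\ref{c:spr} restates the result for subtree prune and regraft moves, and Theorem~\ref{t:hard} shows that exact optimization is still NP-hard in the first two classes.

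\section{Basics}\label{s:basics}
Throughout, $X$ is a set of $n\ge3$ taxa and $d$ is a metric on $X$, with rational values when it is the input of an algorithm. We write $\MST$ for the length of a minimum spanning tree of $(X,d)$.

A \emph{binary level-1 network} on $X$ is a connected simple graph whose leaves are the taxa, whose other vertices have degree three, and whose cycles are disjoint and have length at least four. Shrinking each cycle to a point leaves a tree, whose inner vertices we call \emph{nodes}. The edges at a node have a cyclic order, defined up to reversal, and the tree with these orders determines the graph. By a \emph{network} we mean this tree with its orders. Thus the nodes of degree at least four are the cycles, and the edges between two nodes are the \emph{nontrivial bridges}.

\begin{defn}
Choose one of the two directions at each node of $N$ by an independent fair coin. Walking around the resulting plane tree gives a random tour of the leaves. The \emph{length} $\ell(N)$ is the expected length of this tour under $d$. The \emph{excess} of $N$ is $\rho(N)=\sum_v(\deg v-3)$, summed over the nodes.
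\end{defn}

If $N$ has $k$ nontrivial bridges then $\rho(N)=n-3-k$. Also $\ell(N)=2^{-k}\,\mathbf x(N)\cdot d$, where $\mathbf x(N)$ is the corresponding vertex of BME($n,k$) \cite[Theorem 3.5]{DF}. For a binary tree, the coefficient of $d(x,y)$ in $\ell$ is $2^{2-\tau}$, where $\tau$ is the number of edges between $x$ and $y$. So $\ell$ is twice the tree length of Pauplin \cite{Pauplin,SS}.

\begin{defn}
Fix $g\ge3$. For $0\le k\le n-3$, let $\cN(g,k)$ be the set of networks on $X$ with all degrees at most $g$ and with at least $k$ nontrivial bridges, that is, with $\rho\le n-3-k$. Let $\OPT$ be the least length of a network in $\cN(g,k)$.
\end{defn}

For $g=3$ this is the BME problem for trees. Contracting a nontrivial bridge in its two possible ways gives two networks whose lengths average to the original length \cite[Lemma 3.7]{DF}. Hence for $g\ge n-k$ our problem is the same as minimizing $\ell$ over the vertices of BME($n,k$).

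The \emph{restriction} $N|Y$ to a set $Y$ of leaves is the subtree spanned by $Y$, with vertices of degree two suppressed and with the induced cyclic orders.

\begin{defn}
Networks $N$ and $N'$ on $X$ are \emph{$t$-neighbors} if $X$ has a partition into at most $t$ parts such that $N|Y=N'|Y$ for every part $Y$, and the parts span disjoint subtrees both in $N$ and in $N'$.
\end{defn}

For binary trees such a partition is an agreement forest, and $t$-neighbors differ by at most $2t$ subtree prune and regraft (SPR) moves \cite{AS}.

\begin{defn}
A \emph{class} of metrics is one of the following, with its parameter $\lambda$, $\alpha$ or $r$ fixed.
\begin{enumerate}
\item \emph{Doubling metrics.} Every ball is covered by $\lambda$ balls of half the radius.
\item \emph{Noisy level-1 metrics.} For some binary level-1 network on $X$, with graph $G$, and some $c>0$, we have $c\,d_G\le d\le\alpha c\,d_G$. Here $d_G$ counts the edges of a shortest path.
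\item \emph{Minor-free metrics.} The taxa are some of the vertices of a graph $G$ with positive edge lengths and no $K_r$ minor, and $d$ is the shortest path distance.
\end{enumerate}
\end{defn}

The first class includes Euclidean distances in any fixed dimension. The second includes distances that come from a binary tree with branch lengths in a fixed positive range and are then distorted by any fixed factor. The third includes the path metrics of weighted networks of bounded level. It also includes all circular split (Kalmanson) metrics, since these are path metrics of planar split networks \cite{DH}.

We call a quantity \emph{bounded} if it is at most a constant that depends only on the class and on the parameters chosen so far, and not on $n$, $k$ or $d$.

\subsection{Known guarantees}
Fiorini and Joret \cite{FJ} proved that without the triangle inequality the BME problem is NP-hard to approximate within $c^n$, for some $c>1$. For metrics they proved NP-hardness and gave a 2-approximation. A guarantee in terms of the range of the distances is given in \cite{CPP}. We know of no earlier approximation scheme for any of the three classes. See \cite{tutorial} for a survey, and \cite{LS} for current exact methods.

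The program FastME \cite{DG,FastME} searches by tree rearrangements. Bordewich, Gascuel, Huber and Moulton \cite{BGHM} proved that SPR search finds the true tree when every distance is off by less than a third of the shortest branch. Our results allow much larger errors. They concern the length of the output, and do not say that it equals the true tree.

Approximation schemes are known for Steiner trees in Euclidean, doubling and planar metrics \cite{Arora,BG,BKM}. There the cost is a sum over the edges of the solution, whereas the BME length of a tree involves every pair of taxa. Local search is known to be an approximation scheme for clustering \cite{CKM}, and for Steiner trees on random points in the plane \cite{CM}. From those papers we take the general plan of comparing two solutions in regions of bounded size.

\section{Blocks}\label{s:blocks}
A \emph{piece} is a network with degrees at most $g$ whose leaves are labeled by taxa, where a taxon may occur any number of times or not at all. Length and excess are defined as before. We allow a single edge with labels $x,y$, and call it a \emph{link}. It has length $2d(x,y)$ and excess $0$. An \emph{$s$-block} is a piece with at most $s$ leaves.

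For a family $\cF$ of pieces, $\ell(\cF)$ and $\rho(\cF)$ denote sums over its members. The family \emph{spans} if the label sets of its members form a connected hypergraph on $X$. A piece $B$ has a tour of length at most $\ell(B)$. Thus any two of its labels are within distance $\ell(B)$, and $\MST\le\ell(\cF)$ whenever $\cF$ spans.

\begin{lemma}\label{l:glue}
From a spanning family $\cF$ we can construct in polynomial time a network $N$ on $X$, with degrees at most $g$, such that $\ell(N)\le\ell(\cF)$ and $\rho(N)\le\rho(\cF)$.

Moreover, suppose that for each taxon we choose one leaf of $\cF$ with that label, and let $X_F$ be the set chosen in $F\in\cF$. We can arrange that the nonempty sets $X_F$ span disjoint subtrees of $N$ and satisfy $N|X_F=F|X_F$.
\end{lemma}

\begin{proof}
Suppose that two pieces each have a leaf labeled $x$. Subdivide the edges at these leaves and join the two new vertices. The excess of the result is the sum of the two excesses. To bound its length, instead attach to each new vertex another leaf labeled $x$. This changes the length of neither piece. If their tours, starting at the added leaves, are $(x,a_1,\dots,a_p)$ and $(x,b_1,\dots,b_q)$, then the same coins give the joined piece the tour $(a_1,\dots,a_p,b_1,\dots,b_q)$. By the triangle inequality it is no longer than the two tours together.

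Since $\cF$ spans, we can join all its members in this way, one at a time. Then restrict to the chosen leaves. Restriction shortcuts the random tour and raises no degree, so it increases neither length nor excess. The last statement is clear from the construction.
\end{proof}

The converse is an analogue of the theorem of Borchers and Du \cite{BD} for Steiner trees. We need a local form of it, in which a change to a few blocks is carried out on the network itself.

\begin{thm}\label{t:cut}
Let $N$ be a network on $X$ with degrees at most $g$. Let $h\ge6$ be an integer and $s=g^h$. There is a spanning family $\cB$ of at most $n$ $s$-blocks of positive length, with numbers $e(B)\ge0$, such that
$$\rho(\cB)=\rho(N),\qquad e(\cB)\le\frac{13}{h}\,\ell(N),\qquad \ell(N)\le\ell(\cB)\le\ell(N)+e(\cB).$$
Furthermore, let $\cA\subseteq\cB$ be nonempty, and let $\cA'$ be a family of pieces such that $(\cB\setminus\cA)\cup\cA'$ spans. Then $N$ has an $s|\cA|$-neighbor $N'$, with degrees at most $g$, such that
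$$\ell(N')\le\ell(N)-\ell(\cA)+\ell(\cA')+e(\cA),\qquad \rho(N')\le\rho(N)-\rho(\cA)+\rho(\cA').$$
\end{thm}

\begin{proof}
Root $N$ at a leaf. The leaves below any other vertex $v$ are consecutive in the random tour. The first and the last of them have the same distribution $\mu_v$, as we see by reversing all the coins. For distributions $\mu,\nu$ let $d(\mu,\nu)$ be the mean distance between independent samples. This obeys the triangle inequality.

Let the node $v$ have children $v_1,\dots,v_m$, in order. The steps of the tour that turn at $v$ have expected total length
$$a_v=\sum_{i<m}d(\mu_{v_i},\mu_{v_{i+1}}),$$
so $\sum_va_v\le\ell(N)$. We have $d(\mu_{v_1},\mu_{v_m})\le a_v$, and hence $d(\mu_{v_i},\mu_{v_i})\le2a_v$ for $i=1,m$. Since $\mu_v=(\mu_{v_1}+\mu_{v_m})/2$, it follows that $d(\mu_v,\mu_v)\le\frac32a_v$.

Sort the nodes other than the highest by their depth modulo $h$. One of these $h$ sets, say $C$, has $\sum_{v\in C}a_v\le\ell(N)/h$. For each $v\in C$ draw a taxon $z_v$ from $\mu_v$, independently, and put $c_v=4d(z_v,\mu_v)$. Its expectation is at most $6a_v$. To \emph{cut at $v$} is to break the edge above $v$ and end both halves in new leaves labeled $z_v$. Let $\cF(C')$ be the family obtained by cutting at all nodes of $C'\subseteq C$. It spans, and it has excess $\rho(N)$. We claim that
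\begin{equation}\label{e:cut}
\ell(N)\le\ell(\cF(C'))\le\ell(N)+\sum_{v\in C'}c_v .
\end{equation}
Use the same coins in $N$ and in the pieces. Each step of the tour of $N$, say from $p$ to $q$, becomes a walk from $p$ to $q$ through the labels $z_v$ of the cuts that it passes. This gives the first inequality. A cut passed on the way up adds at most $2d(z_v,p)$, and then $p$ is the last leaf below $v$. A cut passed on the way down adds at most $2d(z_v,q)$, and then $q$ is the first leaf below $v$. Each cut is passed once in each direction, which gives the second inequality.

Let $\cB=\cF(C)$. Each member contains a node, so there are at most $n$ members. Each has at most $h$ levels of nodes, and so at most $(g-1)^h+1\le s$ leaves. The leaves other than the top one have distinct labels, so the length is positive.

Call a block with highest node $w$ \emph{crossed} if the leaf $z_v$ of $N$ lies below $w$ for some $v\in C$ strictly above $w$. The leaves below a vertex $i$ levels under $v$ have $\mu_v$-measure at most $2^{-i}$. Thus a block $B$ is crossed with probability at most $\sum_{i\ge1}2^{-ih}\le2^{1-h}$. This event is independent of $\ell(B)$, because it depends on different draws. Let $e(B)$ be the sum of $c_v$ over the cuts bordering $B$, plus $2\ell(B)$ if $B$ is crossed. By \eqref{e:cut}, the expectation of $e(\cB)$ is at most
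$$\Big(\frac{12}h+2^{2-h}\Big(1+\frac6h\Big)\Big)\ell(N)\le\frac{13}h\,\ell(N).$$
Fix an outcome that meets this bound. The first part of the theorem follows.

Given $\cA$ and $\cA'$, let $C'$ be the set of cuts that border a block of $\cA$. Then $\cF(C')=\cA\cup\cK$, where the pieces in $\cK$ are the parts of $N$ left uncut. For each crossed $B\in\cA$, connect the labels of $B$ by links of total length at most $2\ell(B)$. Let $\cG$ consist of these links together with $\cK$ and $\cA'$.

To show that $\cG$ spans, it suffices to show that it connects the labels of each $B\in\cB\setminus\cA$. Let $K\in\cK$ contain the nodes of $B$. Every label of $B$ is a label of $K$, except perhaps for labels $z_v$ with $v\in C\setminus C'$ a node of $K$. For such a $v$, follow the path of $N$ from $v$ down to the leaf $z_v$. It starts in $K$, and every block that it meets after the first is crossed. So each member of $\cF(C')$ on the path is in $\cK$ or has its labels connected by links. Consecutive members share a label. Hence $\cG$ connects $z_v$ to the labels of $K$.

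Apply Lemma~\ref{l:glue} to $\cG$, choosing the original leaf of a taxon whenever it lies in $\cK$. By \eqref{e:cut}, the resulting $N'$ obeys the two bounds. Partition $X$ into the sets of original leaves of the pieces in $\cK$, and singletons for the other taxa. This shows that $N$ and $N'$ are neighbors. Each part can be assigned its own leaf of $\cA$, so there are at most $s|\cA|$ parts.
\end{proof}

\section{Metrics and clusters}\label{s:metrics}
For a family $\cF$ and $y>0$, let $\kappa(y,\cF)$ count the components of the hypergraph on $X$ formed by the label sets of $\cF$ and all pairs at distance at most $y$. By Kruskal's algorithm, $\cF$ can be made to span by adding links of total length
\begin{equation}\label{e:kruskal}
2\int_0^\infty(\kappa(y,\cF)-1)\,dy .
\end{equation}
For $\cF=\emptyset$ the integral equals $\MST$.

Fix \emph{scales} $u_j=u_0\Lambda^j$ for $j\in\mathbb Z$, where $u_0>0$ and $\Lambda\ge3$. A \emph{$j$-cluster} is a component of the graph of pairs at distance at most $u_j$. Let $H_j$ be the graph on the $j$-clusters in which two are adjacent if they contain taxa at distance at most $u_{j+1}$. Its components correspond to the $(j+1)$-clusters. Write $|H_j|$ for the number of $j$-clusters. Integrating over the intervals $(u_{j-1},u_j]$ gives
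\begin{equation}\label{e:count}
\sum_{j:\,|H_j|\ge2}u_j|H_j|\le4\,\MST .
\end{equation}

Given an integer $b\ge2$, a $j$-cluster is \emph{short} if any two of its taxa are joined by a chain of at most $b$ steps, each of length at most $u_j$. Otherwise it is \emph{long}. Long clusters tie distant places together. We first show that in any metric they can be separated from one another cheaply.

\begin{thm}\label{t:long}
For all $\Lambda\ge3$ and $\eta>0$ there is a $b$ with the following property. For every metric and every $u_0$ there are sets $Z_j$ of $j$-clusters such that
$$\sum_ju_j|Z_j|\le\eta\,\MST$$
and each component of $H_j-Z_j$ contains at most $b$ long clusters.
\end{thm}

\begin{proof}
Choose a root taxon. We build a spanning tree $S$ of $X$ from large scales to small. Suppose that $S_{j+1}$ is a set of pairs that forms a spanning tree on the $(j+1)$-clusters; for large $j$ it is empty. Adding these pairs to $H_j$ gives a connected graph $H_j^+$, in which they are cut edges. Let $J_j$ be the graph on the long $j$-clusters in which two are adjacent if a path of $H_j^+$ joins them through short clusters only. This graph is connected or empty. Let $Y_j$ be its set of vertices of degree at least three.

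We claim that $H_j^+$ has a spanning tree with at least $|Y_j|/20$ long clusters of which none is an ancestor of another. We may assume $Y_j\ne\emptyset$. We begin with a weak form of the known bounds on spanning trees with many leaves \cite{KW}. Let $T$ be a spanning tree of $J_j$ with the largest number $p$ of leaves, so that $p\ge3$. Suppose that $v\in Y_j$, and that all vertices within two steps of $v$ in $T$ have degree two in $T$. Take an edge $vw$ of $J_j$ that is not in $T$, and let the path in $T$ from $v$ to $w$ begin $v,v_1,v_2$. Exchanging $v_1v_2$ for $vw$ increases the number of leaves, whether or not $w=v_2$. This is impossible. Now $T$ has at most $2p$ vertices of degree other than two, joined by at most $2p$ paths. Hence $|Y_j|\le2p+4\cdot2p=10p$.

Take paths of $H_j^+$ that realize the edges of $T$, and remove the leaves of $T$ from their union. What remains is connected and is adjacent to each of those leaves. So $H_j^+$ has a subtree in which these $p$ clusters are leaves. Extend it to a spanning tree. One of the $p$ clusters can be an ancestor of another only if it is the highest vertex of the subtree. Since $p-1\ge p/2$, the claim follows.

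This spanning tree contains $S_{j+1}$. Represent each of its other edges by a pair at distance at most $u_{j+1}$, and add these pairs to get $S_j$. For small $j$ the clusters are single taxa, and we let $S=S_j$. The number of pairs added at stage $j$ is $|H_j|-|H_{j+1}|$. This is also the number of edges of a minimum spanning tree with length in $(u_j,u_{j+1}]$. So $S$ has length at most $\Lambda\,\MST$.

Each $j$-cluster is spanned by a subtree of $S$ whose edges have length at most $u_j$. A path of length $L$ in that subtree can be divided greedily into at most $2L/u_j+1$ steps of length at most $u_j$. Thus a long cluster contains a path of length at least $bu_j/4$, and so a path of length at least $bu_j/8$ descends from its highest taxon.

Regard the edges of $S$ as intervals. The \emph{height} of a point is the length of a longest path descending from it. If $\nu(y)$ points have height $y$, then the length of $S$ is $\int_0^\infty\nu(y)\,dy$. A longest descending path contains a point of every smaller height. The clusters in the claim have disjoint sets of descendants, so $\nu(y)\ge|Y_j|/20$ for $y\le bu_j/8$. Integrating over the intervals $(bu_{j-1}/8,bu_j/8]$ gives
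$$\sum_ju_j|Y_j|\le\frac{320\Lambda}b\,\MST .$$

The components of $J_j-Y_j$ are paths and cycles. From each one with $m>b$ vertices, remove at most $2m/b$ so that no remaining component has more than $b$. Let $Z_j$ consist of $Y_j$ and the removed clusters. Long clusters in one component of $H_j-Z_j$ lie in one component of $J_j-Z_j$. By \eqref{e:count} we have $\sum_ju_j|Z_j|\le(320\Lambda+8)\MST/b$, so a large $b$ suffices.
\end{proof}

We use three known decomposition results.
\begin{enumerate}
\item[(F1)] For a doubling metric \cite{GKL}, or the vertex set of a weighted graph with no $K_r$ minor \cite{KPR,FT}, and for every $\Delta>0$, there is a random partition into sets of diameter at most $\Delta$ that separates any $x,y$ with probability at most $\beta d(x,y)/\Delta$. Here $\beta$ depends only on $\lambda$ or $r$.
\item[(F2)] For every $\eta>0$, one can delete at most an $\eta$ fraction of the vertices of any planar graph so that the remaining components have size bounded in terms of $\eta$ \cite{LT}.
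\item[(F3)] For every $\eta>0$ and $r$ there is a $D$ as follows. From any vertex-weighted graph with no $K_r$ minor, one can delete at most an $\eta$ fraction of the weight so that the rest has treedepth at most $D$. This follows by first reducing to bounded treewidth \cite{DeVos}, and from there to bounded treedepth \cite{DS}.
\end{enumerate}
Treedepth at most $D$ means that the vertices can be arranged in a rooted forest with levels $1,\dots,D$ so that every edge joins a vertex to one of its ancestors. Every connected subgraph then contains a common ancestor of all its vertices, where a vertex counts as its own ancestor.

\begin{thm}\label{t:thin}
For doubling metrics and for noisy level-1 metrics, the sets $Z_j$ in Theorem~\ref{t:long} can be chosen so that each component of $H_j-Z_j$ has at most $b$ clusters in all. Here $b$ also depends on the class.
\end{thm}

\begin{proof}
It suffices to bound $\sum_ju_j|Z_j|$ by an absolute constant times $\eta\,\MST$. We need only consider those $j$ with $|H_j|\ge2$.

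Let $d$ be doubling, and start with $b$ and $Z_j$ from Theorem~\ref{t:long}. Add to $Z_j$ the long clusters of every component that has more than $b/\eta$ clusters. This adds at most $\eta|H_j|$ clusters. Choose a representative taxon in each short cluster. Representatives are more than $u_j$ apart, and those of adjacent short clusters are within $(2b+\Lambda)u_j$. By the doubling property, a short cluster has at most a bounded number $a$ of short neighbors.

Apply (F1) with $\Delta=a\beta(2b+\Lambda)u_j/\eta$. Add to $Z_j$ each short cluster whose representative is separated from that of a short neighbor. For some outcome this adds at most $\eta|H_j|$ clusters. A remaining component either has at most $b/\eta$ clusters, or consists of short clusters whose representatives lie in one part. In the second case its size is bounded by the doubling property. By \eqref{e:count} the total cost is at most $9\eta\,\MST$.

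Now let $d$ be a noisy level-1 metric, scaled so that $d_G\le d\le\alpha d_G$. Then $\MST\ge n$. The graph $G$ is planar. It has at most $4n$ vertices, since each lies on one of at most $2n-3$ cut edges. Suppose that we arrive over a cut edge at a vertex that is not a leaf. Within two steps we can cross either of two further cut edges, and they lead to disjoint parts of $G$. Hence a ball of radius $2i+1$ that contains no leaf has at least $2^i$ vertices.

If $u_j\ge\alpha(8i+6)$, then distinct $j$-clusters are more than $8i+6$ apart in $G$. For each cluster choose a vertex at distance exactly $2i+2$ from it. The balls of radius $2i+1$ about these vertices are disjoint and contain no leaf. So $|H_j|\le4n2^{-i}$, and therefore
$$|H_j|\le16n\,2^{-u_j/(8\alpha)} .$$
Thus there is a bounded $L$ such that the scales $u_j>L$ contribute at most $\eta n$ to the sum in \eqref{e:count}. At those scales let $Z_j$ contain all the clusters. If $u_{j+1}<1$ then $H_j$ has no edges, and we let $Z_j=\emptyset$.

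A bounded number of scales remain. By (F2), delete at most $\eta'n$ vertices of $G$ so as to leave components of bounded size. Let $Z_j$ consist of the clusters with a taxon within $\Lambda L$ edges of a deleted vertex. There are at most $3^{\Lambda L+1}\eta'n$ of these. The taxa of a component of $H_j-Z_j$ all lie in one of the remaining components of $G$. For small enough $\eta'$ these scales also cost at most $\eta n$.
\end{proof}

Theorem~\ref{t:thin} fails for minor-free metrics, as the leaves of a star show. In its place we use the fact that many distances in a minor-free metric are measured through the same few places.

\begin{defn}
A \emph{chart} of depth $D$ consists of partitions $\mathcal P_1,\dots,\mathcal P_D$ of $X$, each refining the one before, and functions $f_1,\dots,f_D:X\to[0,\infty)$. We require $d(x,y)\le f_i(x)+f_i(y)$ whenever $x$ and $y$ lie in one part of $\mathcal P_i$. A pair $x,y$, possibly with $x=y$, is \emph{resolved at level $i$ with error $\xi$} if it lies in one part of $\mathcal P_i$ and
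$$f_i(x)+f_i(y)\le d(x,y)+\xi .$$
\end{defn}

\begin{thm}\label{t:chart}
For minor-free metrics and $\delta>0$ there is a bounded $D$ with the following property. Given $u>0$ and a finite list of pairs at distance at most $u$, with repetition allowed, some chart of depth $D$ resolves all but at most a $\delta$ fraction of the list with error $\delta u$.
\end{thm}

\begin{proof}
Fix a shortest path in $G$ for each listed pair. Apply (F1) with $\Delta=\delta u/2$, and split each part into its connected components. For some outcome the paths meet on average at most $1+2\beta/\delta$ parts. Contract the parts, which gives a minor of $G$, and weight each by the number of paths that meet it. Apply (F3) with $\eta=\delta/(1+2\beta/\delta)$. At most a $\delta$ fraction of the paths meet a deleted part.

Choose a vertex $w_Q$ of $G$ in each part $Q$. If the part containing the taxon $x$ has an ancestor $Q$ on level $i$ of the forest, put $f_i(x)=d(x,w_Q)$, with the distance measured in $G$. The taxa that have the same such $Q$ form a part of $\mathcal P_i$. Every other taxon is a part by itself, with $f_i=0$. This is a chart.

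Suppose that the path from $x$ to $y$ avoids the deleted parts. Then it meets a part $Q$ which is an ancestor of all the parts that it meets. It passes within $\delta u/2$ of $w_Q$, so the pair is resolved at the level of $Q$ with error $\delta u$.
\end{proof}

\section{Exchanges}\label{s:exchange}
Let $\cL$ be a spanning family of $s$-blocks. A \emph{swap} is a pair $(\cA,\cA')$, where $\cA\subseteq\cL$ and $\cA'$ is a family of $s$-blocks such that $(\cL\setminus\cA)\cup\cA'$ spans. Its \emph{gain} is $\ell(\cA)-\ell(\cA')$. We need two small lemmas in order to construct swaps.

\begin{lemma}\label{l:zero}
A finite list of vectors in $\{-m,\dots,m\}^q$ with sum zero can be divided into lists with sum zero, each having at most $(2qm+1)^q$ members.
\end{lemma}

\begin{proof}
Divide the list into minimal nonempty lists with sum zero. By the Steinitz lemma \cite{GS}, each can be ordered so that its partial sums lie in $[-qm,qm]^q$. By minimality these partial sums are distinct.
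\end{proof}

\begin{lemma}\label{l:wire}
Consider a finite directed graph with out-degrees at most one. Let $p_1,\dots,p_m$ be distinct vertices of out-degree zero, and let $q_1,\dots,q_m$ be any vertices. We can add arcs that match the $p_i$ to the $q_i$, in some order, and create at most one new directed cycle.
\end{lemma}

\begin{proof}
The walk that starts at $q_m$ reaches at most one of the $p_i$. If $m\ge2$, an arc from a different $p_i$ to $q_m$ closes no cycle. Continue by induction. The last arc closes at most one cycle.
\end{proof}

\begin{thm}\label{t:exchange}
Fix a class, $s\ge2$ and $\gamma>0$. There is a bounded $M$ with the following property. Let $d$ be in the class, and let $\cL$ and $\cO$ be spanning families of $s$-blocks of positive length. Then there are at most $s(|\cL|+|\cO|)$ swaps $(\cA_i,\cA_i')$ for $\cL$ such that:
\begin{enumerate}
\item $|\cA_i|\le M$ for each $i$;
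\item $\rho(\cL)-\rho(\cA_i)+\rho(\cA_i')\le\max\{\rho(\cL),\rho(\cO)\}$ for each $i$;
\item the gains add up to at least $(1-\gamma)\ell(\cL)-(1+\gamma)\ell(\cO)$;
\item for doubling and noisy level-1 metrics, the $\cA_i$ are disjoint.
\end{enumerate}
\end{thm}

Here is the idea. We sort the blocks by scale, and divide their leaves into regions of bounded size. A swap uses $\cO$ inside a few regions and $\cL$ outside them, and then restores connectivity with links. In the minor-free case a region may take only some of the leaves of a block. We then assemble new blocks from fragments of old blocks that look alike in a chart.

\begin{proof}
We use parameters $\Lambda\ge3$, $\eta>0$, $0<\delta<1/\Lambda$ and $K\ge1$, which are chosen at the end in that order. Treat $\cL$ and $\cO$ as disjoint, and put $W=\ell(\cL)+\ell(\cO)$. A \emph{port} is a leaf of one of their blocks. We say that a port lies in a set of taxa if its label does.

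\medskip\noindent\emph{Step 1: bands.}
A block $B$ and its ports are in \emph{band $j$} if $u_j<\ell(B)\le u_{j+1}$. Let $n_j$ be the number of blocks in band $j$, and let $n_{>j}=\sum_{i>j}n_i$. Take $u_0=\Lambda^\theta$ with $\theta$ uniform in $[0,1)$. For a given block $B$, the ratio of the lower end of its band to $\ell(B)$ has mean $\int_0^1\Lambda^{-x}dx\le1/\ln\Lambda$. Fix $\theta$ with $\sum_ju_jn_j\le W/\ln\Lambda$. Then
\begin{equation}\label{e:bands}
\sum_ju_{j+1}n_j\le\Lambda W,\qquad \sum_ju_{j+1}n_{>j}\le2\sum_iu_in_i\le\frac{2W}{\ln\Lambda}.
\end{equation}

For minor-free metrics take $b$ and $Z_j$ from Theorem~\ref{t:long}, and call the long clusters \emph{marked}. For the other two classes take them from Theorem~\ref{t:thin}, and call all clusters marked. In either case a component of $H_j-Z_j$ has at most $b$ marked clusters.

In Steps 2 to 5 we fix $j$ and write $u=u_{j+1}$. A cluster means a $j$-cluster. Each block of a lower band lies inside one cluster, and we ignore those blocks and their ports.

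For each of $\cL$ and $\cO$, form the bipartite graph on its blocks and the clusters, with one edge for each port. This graph is connected. Choose a spanning tree of it, rooted at a cluster $C_0$ that is the same for both families. The port that leads from a block toward the root is its \emph{base}. The port that leads from a cluster $C\ne C_0$ toward the root is the \emph{$\cL$-exit} or \emph{$\cO$-exit} of $C$. Number the ports of each block $0,1,\dots$, beginning with the base.

\medskip\noindent\emph{Step 2: regions made of whole blocks.}
Call a component of $H_j-Z_j$ \emph{small} if it contains at most $K$ ports of band $j$, and \emph{large} otherwise. The clusters met by a block of band $j$ are pairwise adjacent, so the block meets at most one component. For each small component, all the ports of the band $j$ blocks that meet it form one \emph{region}, of size at most $sK$. We omit empty regions. The other blocks of band $j$ are \emph{free}.

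For doubling and noisy level-1 metrics, let the ports of each free block form a region. This completes the regions for those classes. They have no good blocks, discarded blocks or cells, and the terms below that involve $\delta$, $D$ or $\Theta$ are omitted.

For minor-free metrics, choose a center in each short cluster. For each free block, list the labels of every two of its ports. For each of its ports in a short cluster, also list the steps of a chain from its label to the center. We take a chain with between $1$ and $b$ steps, each of length at most $u_j$, and allow a step from a taxon to itself. This lists at most $s^2+sb$ pairs per block, all at distance at most $u$. Take a chart of depth $D$ from Theorem~\ref{t:chart}. A free block is \emph{good} if all its listed pairs are resolved with error $\delta u$, and is \emph{discarded} otherwise. At most $\delta(s^2+sb)n_j$ blocks are discarded. The ports of each discarded block form a region.

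\medskip\noindent\emph{Step 3: regions made of good ports.}
Let a good block have labels $x_0,x_1,\dots$. Let $\lev(a,c)$ be the largest $i$ such that $x_a$ and $x_c$ lie in one part of $\mathcal P_i$. It exists because the pair is resolved. For $a\ge1$ let $\pi(a)$ be the least $c<a$ that maximizes $\lev(a,c)$. Draw a \emph{wire} with its tail at port $a$ and its head at port $\pi(a)$. In a block that is not good, draw a wire to the base from every other port.

The \emph{type} of a good block records which of the two families it is in, its shape as a network with numbered leaves, all the numbers $\lev(a,c)$, and all the integers
$$\big\lceil\min\{f_i(x_a),3u\}/(\delta u)\big\rceil .$$
The number $\Theta$ of possible types is bounded in terms of $s$, $\delta$ and $D$.

A \emph{cell} of level $i$ is a part of $\mathcal P_i$. Cells of different levels are regarded as different. The wire from $a$ in a good block \emph{belongs to} the cell of level $\lev(a,\pi(a))$ that contains its ends. Two such wires are of the same \emph{kind} if they belong to the same cell, their blocks have the same type, and their tails have the same number. At most $s\Theta$ kinds belong to a cell. A set of ports is \emph{balanced} for a kind if it contains equally many tails and heads of that kind.

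For $i=D,\dots,1$ we divide the good ports of each cell of level $i$ into \emph{groups} of bounded size with these properties:
\begin{itemize}
\item each group is a union of groups of level $i+1$, which for $i=D$ are single ports;
\item each group is balanced for all kinds that belong to cells of level at least $i$;
\item each group has at least $K$ ports, unless it is the only group of its cell.
\end{itemize}
To do so, give each group of level $i+1$ in the cell the vector that counts its tails minus its heads, for each kind belonging to the cell. These vectors are bounded and have sum zero. Lemma~\ref{l:zero} collects the groups into balanced unions of bounded size. Merge these unions one after another, starting a new group each time $K$ ports are reached. Add any remainder to the last completed group, or keep it as the only group if none was completed. This use of the Steinitz lemma level by level is borrowed from block-structured integer programming \cite{EHK}.

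The groups of level $1$ are the remaining regions. Now the regions partition the ports of band $j$, have bounded size, and are balanced for every kind. A region $R$ \emph{divides} a cell if it contains some but not all of the good ports in that cell. In that case it contains a group of the cell with at least $K$ ports. Cells of one level are disjoint, so $R$ divides at most $D|R|/K$ cells.

Call a cluster \emph{bad} if it is in $Z_j$, or is marked and lies in a large component, or contains a port of a discarded block or of a band above $j$. Put
$$\varphi(R)=\#\{\text{bad clusters with $\cL$-exit in }R\}+(s\Theta+1)\,\#\{\text{cells divided by }R\}.$$
There are at most $sn_j$ ports in band $j$, and so at most $sn_j/K$ large components. Summing over the regions of band $j$ gives
\begin{equation}\label{e:phi}
\sum_R\varphi(R)\le|Z_j|+sn_{>j}+sn_j\Big(\delta(s^2+sb)+\frac{b+(s\Theta+1)D}K\Big).
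\end{equation}

\medskip\noindent\emph{Step 4: new blocks.}
Let $U$ be a union of regions of band $j$, and let $\varphi(U)$ be the sum of their values $\varphi(R)$. Let $\cA_U$ be the set of blocks of $\cL$ that have a port in $U$. We build a family $\cA_U'$ from the ports of $\cO$ in $U$ and the ports of $\cA_U$ outside $U$.

Remove every wire with exactly one end in $U$. Such wires occur only in good blocks. Since $U$ is balanced, a kind from $\cL$ now has equally many loose tails and loose heads outside $U$. A kind from $\cO$ has equally many inside $U$. Match these by new wires within each kind, in a way to be chosen in Step 5. Each port that we use again has wires to and from ports with the same type and numbers as before. Thus the good ports that we use fall into sets connected by wires, and each set has exactly one port of each number of a single type. Make each set a block with the shape of that type. Let $\cA_U'$ consist of these blocks and of the blocks of $\cO$ inside $U$ that are not good. Counting bases shows that $|\cA_U'|\le|U|$.

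Let one of the new blocks have labels $x_0',x_1',\dots$. We claim that $x_a'$ and $x_c'$ lie in one cell of level $i=\lev(a,c)$, where $\lev$ is given by the type. Let $c<a$ and use induction on $a$. By the choice of $\pi$ we have $\lev(a,\pi(a))\ge i$, and hence also $\lev(\pi(a),c)\ge i$. The wire from $a$ puts $x_a'$ and $x_{\pi(a)}'$ in one cell of level $i$. Either $\pi(a)=c$, or induction puts $x_{\pi(a)}'$ and $x_c'$ in one such cell. This proves the claim.

Now take any good block of the same type, with labels $x_0,x_1,\dots$. Its pair $x_a,x_c$ is resolved at some level $i\le\lev(a,c)$, and so $f_i(x_a),f_i(x_c)\le2u$. By the claim and the definition of type,
$$d(x_a',x_c')\le f_i(x_a')+f_i(x_c')\le f_i(x_a)+f_i(x_c)+2\delta u\le d(x_a,x_c)+3\delta u .$$
For a good block $B$ let $\ell^*(B)$ be the least length of a good block of its type. A tour has at most $s$ steps. So every new block of that type, and likewise $B$ itself, has length at most $\ell^*(B)+3s\delta u$. For the other blocks put $\ell^*(B)=\ell(B)$.

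Share $\ell^*(B)$ equally among the ports of $B$, with a plus sign if $B\in\cL$ and a minus sign if $B\in\cO$. Let $\omega(U)$ be the sum of the shares in $U$. Share $\rho(B)$ in the same way, but with the opposite signs, and call the sum $\sigma(U)$. The shares of the ports of $\cA_U$ outside $U$ cancel, and we obtain
\begin{equation}\label{e:gain}
\ell(\cA_U)-\ell(\cA_U')\ge\omega(U)-3s\delta u|U|,\qquad \rho(\cA_U')-\rho(\cA_U)=\sigma(U).
\end{equation}

\medskip\noindent\emph{Step 5: connectivity.}
We choose the new wires so that $\cL_U=(\cL\setminus\cA_U)\cup\cA_U'$ satisfies
\begin{equation}\label{e:conn}
\kappa(2u_j,\cL_U)-1\le\varphi(U).
\end{equation}
A cluster is \emph{inner} if it has an $\cL$-exit in $U$, and \emph{outer} otherwise. An inner cluster is \emph{closed} if all its ports are in $U$, and \emph{open} otherwise. Form a directed graph on the clusters, the ports of $\cL$ outside $U$, and the ports of $\cO$ in $U$. Its arcs are:
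\begin{itemize}
\item the old wires between these ports;
\item an arc from each base among them to the cluster in which it lies;
\item an arc from each outer cluster other than $C_0$ to its $\cL$-exit;
\item an arc from each closed cluster to its $\cO$-exit.
\end{itemize}
Every out-degree is at most one. The ports of $\cO$ and the closed clusters are entered only from one another. A directed cycle would therefore follow $\cO$ throughout or follow $\cL$ throughout. Both are impossible, since such a walk moves toward the root of a spanning tree from Step 1.

Add the new wires one kind at a time, using Lemma~\ref{l:wire}. A kind needs new wires only if some region in $U$ divides its cell. So the number of cycles created is at most $s\Theta$ times the number of cells divided by regions in $U$. Each arc stays within one of the components counted by $\kappa(2u_j,\cL_U)$. From any cluster the arcs lead to $C_0$, to a cycle, or to an open cluster. The bad open clusters are counted by $\varphi(U)$. It remains to show that the other open clusters account for at most one component for each divided cell.

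Let $C$ be open and not bad. Then $C\notin Z_j$, and all its ports are in band $j$. It does not lie in a small component, since then all its ports would be in one region and it would be closed. So it lies in a large component and is not marked. This means that we are in the minor-free case, that $C$ is short, and that all its ports are good.

Consider the chains from the ports of $C$ to its center. All their steps are resolved. Let $i$ be the least level at which one of these steps is resolved. Every step then stays within a cell of level $i$, and all the chains meet at the center. So all the ports of $C$ lie in one cell $P$ of level $i$. Since $C$ is open, the region that contains its $\cL$-exit divides $P$. A step resolved at level $i$ has an end $x\in C\cap P$ with
$$f_i(x)\le(u_j+\delta u)/2\le u_j .$$
Two clusters that give the same cell $P$ thus contain taxa at distance at most $2u_j$, and so lie in the same component. This proves \eqref{e:conn}.

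\medskip\noindent\emph{Step 6: the swaps.}
Now consider the regions of all bands. By \eqref{e:gain} the numbers $\sigma(R)$ are integers. They are bounded, and their sum is $\rho(\cO)-\rho(\cL)$. Add enough copies of $1$, or of $-1$, to make the sum zero. Apply Lemma~\ref{l:zero}, and then drop the copies. This divides the regions into \emph{bundles} of bounded size, and in each bundle the sum of $\sigma$ lies between $0$ and $\rho(\cO)-\rho(\cL)$.

Each nonempty bundle gives one swap. Let $U_j$ be the union of its regions in band $j$. Replace $\cA_{U_j}$ by $\cA'_{U_j}$ for all $j$, obtaining a family $\cL'$, and then add links as in \eqref{e:kruskal}. There are no more swaps than ports, and (1) and (2) hold. In the two classes named in (4), all the ports of a block lie in one region, so (4) holds too.

To bound the links, let $2u_j\le y<2u_{j+1}$. A removed block of a band below $j$ lies inside a $j$-cluster, so its removal does not affect $\kappa(y,\cL')$. A removed block of a band above $j$ adds at most $s$ components. By \eqref{e:conn},
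$$\kappa(y,\cL')-1\le\varphi(U_j)+s\sum_{i>j}|U_i| .$$
Hence the links of all the swaps together have length at most
$$4\sum_ju_{j+1}\Big(\sum_{R\text{ in band }j}\varphi(R)+s^2n_{>j}\Big).$$
The sum of $\omega$ over all regions is at least $\ell(\cL)-\ell(\cO)-3s\delta\sum_ju_{j+1}n_j$. Combine these two bounds with \eqref{e:bands}, \eqref{e:phi} and \eqref{e:gain}, and use $\sum_ju_j|Z_j|\le\eta\,\MST\le\eta W$. The gains add up to at least $\ell(\cL)-\ell(\cO)-EW$, where
$$E=\frac{16s^2}{\ln\Lambda}+4\Lambda\eta+10s^2(s+b)\Lambda\delta+\frac{4s\Lambda\,(b+(s\Theta+1)D)}K .$$
We make each term at most $\gamma/4$. First choose $\Lambda$. Then choose $\eta$, which fixes $b$. Then choose $\delta$, which fixes $D$ and $\Theta$. Finally choose $K$. This proves (3).
\end{proof}

\section{Local search}\label{s:search}
In this section we may assume $0<\varepsilon\le1$. Put $\gamma=\varepsilon/10$, $h=\lceil13/\gamma\rceil$ and $s=g^h$. When a class is given, take $M$ from Theorem~\ref{t:exchange}. Apply Theorem~\ref{t:cut} to an optimal network in $\cN(g,k)$. This gives a spanning family $\cO$ with
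$$|\cO|\le n,\qquad\rho(\cO)\le n-3-k,\qquad\ell(\cO)\le(1+\gamma)\,\OPT .$$

\begin{thm}\label{t:ptas}
Fix $g\ge3$, $\varepsilon>0$ and a class of doubling, noisy level-1 or minor-free metrics. There is a deterministic polynomial-time algorithm which, given $k$ and the distance matrix of a metric in the class, returns $N\in\cN(g,k)$ with $\ell(N)\le(1+\varepsilon)\,\OPT$.
\end{thm}

\begin{proof}
The algorithm keeps a minimal spanning family $\cL$ of $s$-blocks with $\rho(\cL)\le n-3-k$. By minimality there are fewer than $n$ blocks, all of positive length. It starts with the links of a minimum spanning tree, so that $\ell(\cL)=2\,\MST\le2\,\OPT$. In each round it examines all swaps with $|\cA|\le M$ and $|\cA'|\le sM$ that respect the bound on the excess, including the empty swap. It performs one of greatest gain, and then discards superfluous blocks. There are $n^{O(s^2M)}$ swaps to examine.

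Suppose that $\ell(\cL)>(1+\varepsilon)\OPT$. Theorem~\ref{t:exchange} gives at most $2sn$ swaps that respect the bound on the excess. Their total gain is at least
$$\big((1-\gamma)(1+10\gamma)-(1+\gamma)^2\big)\OPT\ge5\gamma\,\OPT .$$
Removing $M$ blocks creates at most $sM$ new components, so we may reduce each $\cA_i'$ to at most $sM$ blocks. Thus the round gains at least $\gamma\,\OPT/(sn)$. After $\lceil sn/\gamma\rceil$ rounds we must have $\ell(\cL)\le(1+\varepsilon)\OPT$. Lemma~\ref{l:glue} turns $\cL$ into the required network.
\end{proof}

The clusters, the charts and the graph $G$ occur only in the analysis. This matters in phylogenetics, where the graph that produced the distances is the unknown.

\begin{corollary}
Fix an integer $q\ge0$. In each of the three classes there is a polynomial-time approximation scheme for minimizing $\mathbf x\cdot d$ over the vertices of \textup{BME}$(n,n-3-q)$. In particular this holds for all circular split metrics.
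\end{corollary}

\begin{proof}
Apply Theorem~\ref{t:ptas} with $g=q+3$ and $k=n-3-q$. Contract any surplus bridges one at a time, each in the better of its two ways.
\end{proof}

For a circular split metric whose network has at least $k$ nontrivial bridges, Durell and Forcey identify the exact minimizers over BME($n,k$) \cite[Section 4]{DF}. The corollary also applies when the data are more reticulate than the network being fitted.

Next we show that no auxiliary structure is needed in the first two classes. It is enough to rearrange the network and compare lengths.

\begin{thm}\label{t:local}
Fix $g\ge3$, $\varepsilon>0$ and a class of doubling or noisy level-1 metrics. There is a $t$ with the following property. For every metric in the class and every $k$, each $N\in\cN(g,k)$ with $\ell(N)>(1+\varepsilon)\,\OPT$ has a $t$-neighbor $N'\in\cN(g,k)$ with
$$\ell(N')\le\Big(1-\frac1{tn}\Big)\ell(N).$$
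For arbitrary metrics the same holds with $2+\varepsilon$ in place of $1+\varepsilon$.
\end{thm}

\begin{proof}
Cut $N$ into a family $\cL$ by Theorem~\ref{t:cut}, and apply Theorem~\ref{t:exchange} to $\cL$ and $\cO$. Omit the swaps with $\cA_i=\emptyset$, whose gains are not positive. By Theorem~\ref{t:cut}, each other swap gives an $sM$-neighbor $N_i\in\cN(g,k)$. The $\cA_i$ are disjoint, so $\sum_ie(\cA_i)\le\gamma\ell(N)$. Therefore
$$\sum_i\big(\ell(N)-\ell(N_i)\big)\ge(1-2\gamma)\ell(N)-(1+\gamma)^2\,\OPT\ge\gamma\,\ell(N),$$
where we used $(1+\gamma)^2\le(1-3\gamma)(1+10\gamma)$. There are at most $2sn$ terms, so any $t\ge\max\{sM,2s/\gamma\}$ will do.

For an arbitrary metric use one swap for each $B\in\cL$, which removes $B$ and adds links as in \eqref{e:kruskal}. For $y>0$, form the bipartite incidence graph of the blocks and the components counted by $\kappa(y,\emptyset)$. Take a spanning tree of it, rooted at one of those components. Then $\kappa(y,\cL\setminus\{B\})-1$ is at most the number of children of $B$. These numbers add up to $\kappa(y,\emptyset)-1$. So the links of all the swaps have total length at most $2\,\MST\le2\,\OPT$. If $\ell(N)>(2+\varepsilon)\OPT$, the corresponding $s$-neighbors improve on $N$ by a total of at least $(1-\gamma)\ell(N)-2\,\OPT\ge\gamma\ell(N)$. There are at most $n$ of them, and we conclude as before.
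\end{proof}

\begin{rem}
The constants $M$ and $t$ given by these proofs are very large, and the results say nothing about the search by single moves that is used in practice. It would be interesting to find the true dependence of $t$ on $\varepsilon$.

We leave two further questions open. The first is whether Theorem~\ref{t:local} holds with $1+\varepsilon$ for minor-free metrics. There a block can lie in as many as $s$ of the sets $\cA_i$, so our proof pays the errors $e(B)$ too often. The second is whether Theorem~\ref{t:ptas} holds with no bound on the cycle lengths. That problem includes the travelling salesman problem as the case $k=0$.
\end{rem}

\section{BME($n$)}\label{s:trees}
We now specialize to binary trees, the vertices of BME($n$) $=$ BME($n,n-3$).

\begin{corollary}\label{c:spr}
Fix $\varepsilon>0$ and a class of doubling or noisy level-1 metrics. There is a $t$ such that every tree which cannot be shortened by a sequence of at most $t$ SPR moves has length at most $(1+\varepsilon)\,\OPT$. From any tree of length at most $2\,\OPT$, repeatedly passing to a shortest tree within $t$ moves reaches this bound in at most $tn$ rounds.
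\end{corollary}

\begin{proof}
Use Theorem~\ref{t:local} with $g=3$, and double its $t$ to pass from neighbors to SPR moves. The last statement holds because $(1-1/(tn))^{tn}<1/2$.
\end{proof}

Haws, Hodge and Yoshida \cite{HHY} showed that every SPR move is an edge of BME($n$). Thus a vertex is nearly optimal as soon as it is the best within a constant number of these edges. The other end of the family, the travelling salesman polytope BME($n,0$), behaves differently. For each fixed $t$, a tour in the Euclidean plane that cannot be shortened by exchanging $t$ edges can exceed the optimum by a factor of order $\log n/\log\log n$ \cite{BHZ}.

Finally we show that $\varepsilon$ cannot be taken to be zero, unless P $=$ NP. Like Fiorini and Joret \cite{FJ} we start from 3-colorability, but we need instances that lie in our classes.

\begin{thm}\label{t:hard}
For suitable constants $\lambda$ and $\alpha$, it is NP-hard to find a shortest tree for a metric that is both doubling and noisy level-1.
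\end{thm}

\begin{proof}
Take a graph with vertices $1,\dots,m$, where $m\ge3$, and with $q$ edges. Take a binary caterpillar with leaves $1,\dots,m$, and let $\tau_{ij}$ count its edges between $i$ and $j$. Attach three taxa $x_i^1,x_i^2,x_i^3$ to each leaf $i$, so that $n=3m$. Let the resulting tree $T_0$ have $w$ edges, and let $d_0$ be its edge-counting metric. Under $d_0$ a binary tree has length $2w$ if it refines $T_0$, and has greater length otherwise \cite[proof of Theorem 4.5]{DF}. The difference is then at least $2^{-n}$, since these lengths are multiples of $2^{-n}$.

For each edge $ij$ of the graph and each $c\in\{1,2,3\}$, add $2^{\tau_{ij}-4n}$ to the distance between $x_i^c$ and $x_j^c$. Call the result $d$. Each addition is at most $2^{-3n}$, and the triangle inequalities of $d_0$ on distinct taxa have slack at least $2$. So $d$ is a metric. It is within a constant factor of the edge-counting metric of any binary refinement of $T_0$, and also of the metric of $n$ equally spaced points on a line. Hence it lies in both classes.

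The length of any tree grows by at most $n2^{-3n}<2^{-n}$, so a shortest tree still refines $T_0$. A refinement chooses, for each $i$, the taxon $x_i^c$ that is left out of the cherry in its triple. Call $c$ the color of $i$. The coefficient of $d(x_i^c,x_j^c)$ in the length is $2^{2-\tau_{ij}}p_i^cp_j^c$, where $p_i^c=1/2$ if $i$ has color $c$ and $p_i^c=1/4$ otherwise. The sum $\sum_cp_i^cp_j^c$ is $6/16$ if $i$ and $j$ have the same color, and $5/16$ if not. Therefore $\OPT=2w+5q\,2^{-4n-2}$ if and only if the graph is 3-colorable.
\end{proof}

\end{document}
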